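# A short proof of the hyperbolic positive mass theorem for spin manifolds with arbitrary ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof, including rigidity, of the positive mass theorem for an asymptotically hyperbolic end of a complete spin manifold. We run Witten's argument with both Killing connections at once, in the half-space model. The model spinors then form an orthogonal frame. This makes the mass integrand a trace and reduces rigidity to linear algebra. The only analytic estimate is an elementary consequence of the symmetry of the Dirac operator.

## 1. The theorem

Let $\mathbb H^n=\{(x_0,x)\in\mathbb R^{1,n}: x_0=\sqrt{1+r^2}\}$, where $r=|x|$, with its metric $b=(1+r^2)^{-1}dr^2+r^2g_{S^{n-1}}$. An *asymptotically hyperbolic end* of a Riemannian manifold $(M,g)$ is an open set $\mathcal E\subset M$, identified with $\{r>r_0\}\subset\mathbb H^n$, on which $h=g-b$ satisfies
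$$\varepsilon:=|h|_b+|\nabla^bh|_b=o(r^{-n/2}).\tag{1}$$
For $V$ in the span of $x_0,\dots,x_n$, put
$$\mathbb U=V(\operatorname{div}_bh-d\operatorname{tr}_bh)-h(\nabla^bV,\cdot)+(\operatorname{tr}_bh)\,dV,\qquad 
\mathfrak m(V)=\lim_{s\to\infty}\int_{\{r=s\}}\mathbb U(\nu)\,dA_b ,$$
where $\nu$ is the outward $b$-unit normal.

To speak of the *mass* $\mathfrak m$, one needs these limits to exist and be finite. We use no other integrability hypothesis. (The limits exist if $r\varepsilon^2$ and $r(R_g+n(n-1))$ are integrable [CH, Proposition 2.2].) Write $m_0=\mathfrak m(x_0)$ and $\vec m=(\mathfrak m(x_1),\dots,\mathfrak m(x_n))$.

**Theorem** ([CW, Theorem 1.4]). *Let $(M,g)$ be a complete connected spin manifold without boundary, of dimension $n\ge3$, with $R_g\ge-n(n-1)$. Let $\mathcal E\subset M$ be an asymptotically hyperbolic end with mass $\mathfrak m$. Then $\mathfrak m$ is timelike future-directed, that is $m_0>|\vec m|$, or zero. It is zero if and only if $(M,g)$ is isometric to $\mathbb H^n$.*

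Nothing further is assumed about $M\setminus\mathcal E$. The restriction $n\ge3$ is implicit in [CW]. The appendix shows that the statement fails for $n=2$, and proves the inequality and rigidity in that case.

### Previous proofs

Witten's method [Wi] was adapted to hyperbolic ends by Min-Oo [MO], Andersson–Dahl [AD], Wang [Wa] and Chruściel–Herzlich [CH].

The simplest earlier proof I know is that of [CH, Theorem 4.1]. That theorem is already stated for complete manifolds, under the two integrability conditions above. Its proof uses a weighted Poincaré inequality, a boundary computation with the Killing spinors of the ball model, and Baum's classification of complete manifolds with imaginary Killing spinors [Ba]. The vanishing of the mass of $\mathbb H^n$ in every chart comes from the separate invariance theorem [CH, Theorem 2.3].

Chai and Wan [CW] follow Cecchini–Zeidler [CZ] and solve boundary value problems for Callias operators on an exhaustion of $M$. They also use a weighted Poincaré inequality, the boundary computation of [CH], and Baum's theorem.

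More recently, Raulot [Ra] extended spinorial positivity to charged initial data, without the equality case. Without the spin assumption, Tsang [Ts] proved $m_0\ge|\vec m|$ for $n\ge4$ under stronger decay. Shi, Sun and Wang [SSW] proved rigidity under Wang's asymptotics when $\mathrm{Ric}+(n-1)g\in L^2$. These two non-spin results rest on much heavier machinery.

### What is new

The contribution is the proof, which uses none of the results above.

1. One elementary estimate (Lemma 1) replaces the Poincaré inequality, the Callias potentials and the boundary value problems. It does not require $r\varepsilon^2\in L^1$.
2. With both Killing connections, a single null function $V$ has a whole frame of model spinors. Witten's boundary integrand, averaged over this frame, equals $\mathbb U/4$ *pointwise* up to quadratic terms (Lemma 2).
3. If $\mathfrak m(V)=0$ for one null $V$, the same frame forces constant curvature. No classification theorem is needed.
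4. A second use of Lemma 1 shows that $\mathbb H^n$ has zero mass in every chart. No invariance theorem is needed.

Several ingredients are classical. Lemma 1 combines cutoffs as in [GL], exponential weights in the manner of Agmon, and Hörmander's duality argument. The symmetric comparison of frames is as in [AD, CH]. The half-space Killing spinors are well known [Ba], and are used for mass rigidity in [HJZ]. Deducing constant curvature from a frame of Killing spinors goes back to [MO, AD].

We take as known only the basic formulas of spin geometry [LM, Chapter II], the Riesz representation theorem, interior elliptic regularity, and the fact that a complete connected manifold of curvature $-1$ is covered by $\mathbb H^n$.

## 2. One identity and one estimate

Let $S$ be the complex spinor bundle, of rank $N$, and let $D$ be its Dirac operator. Vectors act skew-Hermitianly on $S$, with $XY+YX=-2g(X,Y)$. We write $\|\cdot\|$ for the norm of $L^2(M,g)$. For $\lambda=\pm i$ set
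$$\nabla^\lambda_X=\nabla_X+\tfrac\lambda2X,\qquad D^\lambda=\sum_je_j\nabla^\lambda_{e_j}=D-\tfrac{n\lambda}2,\qquad q=\tfrac14\big(R_g+n(n-1)\big)\ge0,$$
where $(e_j)$ is an orthonormal frame. Define the one-form
$$W^\lambda(\psi,\phi)(X)=\operatorname{Re}\langle\nabla^\lambda_X\psi+XD^\lambda\psi,\phi\rangle .$$
The Lichnerowicz formula $D^2=\nabla^*\nabla+R_g/4$ gives Witten's identity
$$\operatorname{div}W^\lambda(\psi,\phi)=\operatorname{Re}\big(\langle\nabla^\lambda\psi,\nabla^\lambda\phi\rangle+q\langle\psi,\phi\rangle-\langle D^\lambda\psi,D^\lambda\phi\rangle\big).\tag{2}$$
Indeed, since $\lambda X$ is Hermitian, both sides expand to the real part of
$$\langle\nabla\psi,\nabla\phi\rangle+\tfrac14R_g\langle\psi,\phi\rangle-\langle D\psi,D\phi\rangle-\tfrac{n-1}2\big(\langle\lambda D\psi,\phi\rangle+\langle\psi,\lambda D\phi\rangle\big).$$

By completeness, there are smooth compactly supported functions $0\le\eta_\ell\uparrow1$ with $|d\eta_\ell|\le1/\ell$.

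**Lemma 1.** *Let $P=D+i\mu$, where $D$ is the Dirac operator of $S$ or of $T^*M\otimes S$, and $\mu$ is a real constant with $|\mu|\ge\frac12$. Let $w>0$ be smooth with $|dw|\le w/4$.*

*(a) If $\phi$ is smooth and $w\phi\in L^2$, then $\|w\phi\|\le4\|wP\phi\|$. If $P=D^\lambda$ on $S$, then also $\|w\nabla^\lambda\phi\|\le3\|wP\phi\|$.*

*(b) If $\xi$ is smooth and $w\xi\in L^2$, then $P\phi=\xi$ has a smooth solution with $w\phi\in L^2$.*

*Proof.* (a) Suppose first that $\phi$ has compact support, and put $v=w\phi$. Since $D$ is symmetric, $\|Pv\|^2=\|Dv\|^2+\mu^2\|v\|^2$. Hence
$$\tfrac12\|v\|\le\|Pv\|\le\|wP\phi\|+\tfrac14\|v\|,$$
which is the first inequality. If $P=D^\lambda$, integrating (2) gives $\|\nabla^\lambda v\|\le\|Pv\|$. Thus
$$\|w\nabla^\lambda\phi\|\le\|Pv\|+\tfrac14\|v\|\le\|wP\phi\|+\tfrac12\|v\|\le3\|wP\phi\|.$$
For general $\phi$, apply this to $\eta_\ell\phi$ and let $\ell\to\infty$. The extra terms are $O(\|w\phi\|/\ell)$.

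(b) Apply (a) to $P^*=D-i\mu$ with the weight $w^{-1}$. For smooth compactly supported $v$ we get
$$|(v,\xi)_{L^2}|\le4\|w\xi\|\,\|w^{-1}P^*v\|.$$
By the Riesz theorem there is $\zeta\in L^2$ with $(v,\xi)_{L^2}=(w^{-1}P^*v,\zeta)_{L^2}$ for all such $v$. Then $\phi=w^{-1}\zeta$ solves $P\phi=\xi$ weakly, and it is smooth by elliptic regularity. ∎

## 3. The mass integrand is a trace

Fix $r_1>r_0$. By (1), points of $\mathcal E$ with $r\to\infty$ leave every bounded subset of $M$. So the sets $\{r\ge s\}$, $s>r_0$, are closed in $M$.

Fix a unit vector $\theta\in\mathbb R^n$ and let
$$V=x_0-\theta\cdot x,\qquad\text{so that}\quad 0<V=O(r).$$
There are half-space coordinates on $\mathbb H^n$ with $b=y_n^{-2}|dy|^2$ and $V=1/y_n$. The $b$-orthonormal frame $f_j=-y_n\,\partial/\partial y_j$ satisfies
$$\nabla^bV=Vf_n,\qquad\nabla^b_Xf_j=\delta_{jn}X-b(X,f_j)f_n.\tag{3}$$
Regard $h$ as a $b$-symmetric endomorphism. Then
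$$e_j=(1+h)^{-1/2}f_j=f_j-\tfrac12hf_j+O(\varepsilon^2)$$
is a $g$-orthonormal frame on $\mathcal E$. The $\nabla^b$-derivative of the remainder is also $O(\varepsilon^2)$. Replacing $y_1$ by $-y_1$ if necessary, we may assume that the frame is positively oriented.

Since $\mathcal E$ is simply connected, the frame lifts to the spin structure. This gives a trivialization $S|_{\mathcal E}=\mathcal E\times\mathbb C^N$ in which the $e_j$ are constant matrices. For constant $u$,
$$\nabla_Xu=\tfrac14\sum_{k,l}\omega_{kl}(X)e_ke_lu,\qquad\omega_{kl}(X)=g(\nabla_Xe_k,e_l).$$

Choose an orthonormal basis $u_1,\dots,u_N$ of $\mathbb C^N$ with $e_nu_a=\lambda_au_a$, where $\lambda_a=\pm i$. Let $\sigma_a$ be a smooth spinor on $M$, supported in $\{r\ge r_1\}$, with
$$\sigma_a=\sqrt V\,u_a\quad\text{for large }r.$$

**Lemma 2.** *As $r\to\infty$,*
$$|\nabla^{\lambda_a}\sigma_a|^2=O(V\varepsilon^2),\qquad\frac1N\sum_aW^{\lambda_a}(\sigma_a,\sigma_a)=\frac14\mathbb U+O(V\varepsilon^2).$$

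*Proof.* By (3), $e_j(\log V)=\delta_{jn}+O(\varepsilon)$ and $\omega_{kl}(e_j)=\delta_{kn}\delta_{jl}-\delta_{jk}\delta_{ln}+O(\varepsilon)$. Since $\lambda_a\sigma_a=e_n\sigma_a$,
$$\nabla^{\lambda_a}_{e_j}\sigma_a=\Big(\tfrac12\delta_{jn}+\tfrac14(e_ne_j-e_je_n)+\tfrac12e_je_n+O(\varepsilon)\Big)\sigma_a .$$
The three explicit terms cancel by the Clifford relation. This proves the first claim.

For the second, the definition of $W^\lambda$ gives
$$W^{\lambda_a}(\sigma_a,\sigma_a)(e_j)=\operatorname{Re}\Big\langle\sum_{p\ne j}e_je_p\nabla_{e_p}\sigma_a-\tfrac{n-1}2e_je_n\sigma_a,\ \sigma_a\Big\rangle.$$
Averaging over $a$ takes the normalized trace $\tau=\frac1N\operatorname{tr}$. A product of two or four distinct generators has trace zero, because moving its first factor to the end changes its sign. Hence
$$\tau(e_je_p)=-\delta_{jp},\qquad\tau(e_je_pe_ke_l)=\delta_{jl}\delta_{pk}-\delta_{jk}\delta_{pl}\quad(j\ne p).\tag{4}$$
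So the derivative of $\sqrt V$ drops out. Since $\sum_p\omega_{jp}(e_p)=\operatorname{div}_ge_j$, what remains is
$$\frac1N\sum_aW^{\lambda_a}(\sigma_a,\sigma_a)(e_j)=\frac V2\big((n-1)\delta_{jn}-\operatorname{div}_ge_j\big).\tag{5}$$
From $dv_g=\sqrt{\det(1+h)}\,dv_b$ and (3) we get
$$\begin{aligned}
\operatorname{div}_ge_j&=(n-1)\delta_{jn}-\tfrac12\operatorname{div}_b(hf_j)+\tfrac12f_j(\operatorname{tr}_bh)+O(\varepsilon^2),\\
\operatorname{div}_b(hf_j)&=(\operatorname{div}_bh)(f_j)+\delta_{jn}\operatorname{tr}_bh-h(f_n,f_j).
\end{aligned}$$
As $\nabla^bV=Vf_n$, the right side of (5) equals $\frac14\mathbb U(f_j)+O(V\varepsilon^2)$. Finally $\mathbb U=O(V\varepsilon)$, so we may replace $f_j$ by $e_j$. ∎

## 4. The mass formula

For large $t$, let $A_t=\{t\le r\le2t\}\subset\mathcal E$. On the end, $dv_g$ is comparable to $r^{n-2}\,dr\,dA_{S^{n-1}}$. Also, $\theta\cdot x$ has mean zero on each round sphere. Together with (1), this gives
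$$\operatorname{vol}A_t\asymp t^{n-1},\qquad\int_{A_t}V\asymp t^n,\qquad\int_{A_t}V\varepsilon^2\to0.\tag{6}$$

**Proposition 3.** *There are smooth spinors $\psi_a=\sigma_a+\phi_a$ on $M$ with $D^{\lambda_a}\psi_a=0$ and $\|\phi_a\|_{L^2(A_t)}\to0$ as $t\to\infty$, such that*
$$\mathfrak m(V)=\frac4N\sum_a\int_M\big(|\nabla^{\lambda_a}\psi_a|^2+q|\psi_a|^2\big).\tag{7}$$

*Proof.* We fix $a$ and omit it from the notation.

*Solving the equation.* Let $\rho>0$ be a smooth function on $M$ that equals $r$ on $\{r\ge r_1\}$ and is constant outside $\{r\ge(r_0+r_1)/2\}$. Then $|d\log\rho|$ is bounded. So for a small fixed $\gamma>0$, all the weights
$$w_t=(\rho/t+t/\rho)^{-\gamma},\qquad t\ge1,$$
satisfy $|dw_t|\le w_t/4$.

By Lemma 2, $|\nabla^\lambda\sigma|^2=o(r^{1-n})$. Hence there is a bounded function $\kappa$, tending to $0$ at infinity, such that
$$\|w_t\nabla^\lambda\sigma\|^2\le\int_0^\infty(s+s^{-1})^{-2\gamma}\,\kappa(ts)\,\frac{ds}s .$$
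This is finite, and it tends to $0$ as $t\to\infty$ by dominated convergence. The same then holds for $\|w_tD^\lambda\sigma\|$.

Lemma 1(b) gives $\phi$ with $D^\lambda\phi=-D^\lambda\sigma$ and $w_1\phi\in L^2$. Each ratio $w_t/w_1$ is bounded, so Lemma 1(a) applies with every $w_t$:
$$\|w_t\phi\|+\|w_t\nabla^\lambda\phi\|\le7\|w_tD^\lambda\sigma\|\to0.$$
The weight $w_t$ has a positive lower bound on $\{\rho\le2t\}$, and $w_t\ge3^{-\gamma}$ on $A_t$. Therefore
$$\phi,\ \nabla^\lambda\phi,\ \nabla^\lambda\sigma\ \text{ lie in }L^2(\{\rho\le2t\}),\text{ and their }L^2(A_t)\text{ norms tend to }0.\tag{8}$$
(If $r\varepsilon^2\in L^1$, as in [CH], no weights are needed: Lemma 1 with $w=1$ gives (8) at once.)

*Integrating by parts.* Put $\psi=\sigma+\phi$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(0,1]$ and $\chi=0$ on $[2,\infty)$. Set $\chi_t=\chi(\rho/t)$ and
$$F_t(\alpha,\beta)=-\int_{A_t}W^\lambda(\alpha,\beta)(\nabla\chi_t).$$
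Since $|\nabla\chi_t|$ is bounded uniformly in $t$,
$$|F_t(\alpha,\beta)|\le C\|\nabla^\lambda\alpha\|_{L^2(A_t)}\|\beta\|_{L^2(A_t)}.$$
By (8), $F_t(\sigma,\phi)$ and $F_t(\phi,\phi)$ tend to $0$. Moreover $F_t(\phi,\sigma)=F_t(\sigma,\phi)$. To see this, integrate (2) against $\chi_t$: the right side of (2) is symmetric, and $\operatorname{supp}\chi_t\cap\operatorname{supp}\sigma$ is compact.

Now integrate (2) for the pair $(\psi,\psi)$ against $\eta_\ell\chi_t$, and let $\ell\to\infty$. By (8), $\chi_tW^\lambda(\psi,\psi)$ is integrable, so the term containing $d\eta_\ell$ tends to $0$. Monotone convergence gives
$$\int_M\chi_t\big(|\nabla^\lambda\psi|^2+q|\psi|^2\big)=F_t(\psi,\psi)=F_t(\sigma,\sigma)+o(1).$$

Average this over $a$. By Lemma 2, (6) and the coarea formula, the right side becomes
$$-\frac14\int_{A_t}\mathbb U(\nabla^b\chi_t)\,dv_b+o(1)
=\frac14\int_1^2\big(-\chi'(s)\big)\int_{\{r=ts\}}\mathbb U(\nu)\,dA_b\,ds+o(1).$$
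This tends to $\frac14\mathfrak m(V)$. Monotone convergence on the left side gives (7). ∎

## 5. Proof of the theorem

**Step 1: $m_0\ge|\vec m|$.** By (7), $m_0-\theta\cdot\vec m=\mathfrak m(V)\ge0$ for every unit vector $\theta$.

The next two steps use the curvature of $\nabla^\lambda$. It is the curvature of the spin connection plus $\frac{\lambda^2}4(XY-YX)$, namely
$$K(X,Y)=\tfrac14\sum_{k,l}\big(g(\mathrm{Rm}(X,Y)e_k,e_l)-X_kY_l+X_lY_k\big)e_ke_l,$$
where $\mathrm{Rm}(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. It is the same for both signs of $\lambda$. By (4), the matrices $e_ke_l$ with $k<l$ are linearly independent. So $K=0$ if and only if $g$ has constant curvature $-1$.

**Step 2: if $m_0=|\vec m|$, then $M$ is isometric to $\mathbb H^n$.** Choose $\theta$ with $\mathfrak m(V)=0$. By (7), each $\psi_a$ is $\nabla^{\lambda_a}$-parallel. Two observations show that the $\psi_a$ form a basis of every fibre of $S$.

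- *Spinors with the same sign are pointwise independent.* A nontrivial constant linear combination of them is parallel for their common connection. Its $L^2(A_t)$ norm tends to infinity, by (6) and (8). So it is not identically zero, and hence it vanishes nowhere.
- *Spinors with opposite signs are pointwise orthogonal.* If $\lambda_c=-\lambda_a$, then $\langle\psi_a,\psi_c\rangle$ is constant, because $iX$ is Hermitian. On $A_t$ we have $\langle\sigma_a,\sigma_c\rangle=0$. By (6), (8) and Cauchy–Schwarz, $\int_{A_t}\langle\psi_a,\psi_c\rangle=o(t^{n/2})=o(\operatorname{vol}A_t)$. So the constant is zero.

Since $K$ annihilates every $\psi_a$, we get $K=0$. Thus $\mathbb H^n$ covers $M$.

The set $E=\{r\ge r_1\}$ is simply connected, so its preimage in $\mathbb H^n$ consists of disjoint copies of $E$, one for each sheet. Each copy is closed and noncompact and has compact boundary. It therefore contains the (connected) exterior of a large ball. Any two copies would meet, so there is only one sheet.

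**Step 3: if $M$ is isometric to $\mathbb H^n$, then $\mathfrak m=0$.** Now $q=0$ and $K=0$. Fix any $\theta$ and $a$, and put $\lambda=\lambda_a$ and $\beta=\nabla^\lambda\psi_a$. By (7), $\beta$ is an $L^2$ section of $T^*M\otimes S$.

Compute at a point, in an orthonormal frame whose covariant derivatives vanish there, and write $\beta_j=\beta(e_j)$. The Dirac equation says $\sum_ke_k\beta_k=0$, and $K=0$ gives $\nabla^\lambda_{e_k}\beta_j=\nabla^\lambda_{e_j}\beta_k$. Hence
$$(D\beta)_j-\tfrac{n\lambda}2\beta_j=\sum_ke_k\nabla^\lambda_{e_j}\beta_k=\nabla_{e_j}\Big(\sum_ke_k\beta_k\Big)+\tfrac\lambda2\sum_ke_ke_j\beta_k=-\lambda\beta_j .$$
That is, $(D-\frac{n-2}2\lambda)\beta=0$. Since $n\ge3$, Lemma 1(a) with $w=1$ gives $\beta=0$. By (7), $m_0-\theta\cdot\vec m=0$ for every unit vector $\theta$, so $\mathfrak m=0$.

By Steps 1–3, either $m_0>|\vec m|$ and $M$ is not isometric to $\mathbb H^n$, or $\mathfrak m=0$ and $M$ is isometric to $\mathbb H^n$. This proves the theorem. ∎

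## Appendix. Surfaces

This appendix is not used above.

**The statement fails for $n=2$.** In this dimension the mass is known to depend on the chart [ChW, §2.4]. Here is a chart in which $\mathbb H^2$ has nonzero mass.

Take a smooth compact convex domain in $\mathbb H^2$ with area $A$, perimeter $L$ and boundary curvature $k(s)$, where $s$ is arclength. Outside it, $g=dz^2+(\cosh z+k\sinh z)^2ds^2$. By Gauss–Bonnet, $\int k\,ds=2\pi+A$. Put
$$c=\frac{L+2\pi+A}{2\pi},\qquad d\vartheta=\frac{1+k}c\,ds,\qquad r=\sinh(z+\log c),\qquad H=1-c^2\,\frac{k-1}{k+1}.$$
Then $\vartheta$ has period $2\pi$ and $h=(\frac12H+O(r^{-2}))\,d\vartheta^2$, an expansion that may be differentiated. Thus $\varepsilon=O(r^{-2})$, and $\mathbb U(\nu)=H/r+O(r^{-3})$ for $V=x_0$. Therefore
$$m_0=\int H\,d\vartheta=\frac{L^2-4\pi A-A^2}{2\pi},$$
which is positive for a thin domain.

**For $n=2$ one still has $m_0\ge|\vec m|$, with equality only if $M$ is isometric to $\mathbb H^2$.** Before Step 3, the hypothesis $n\ge3$ was used only twice.

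The first use was to lift the frame $(e_j)$. For $n=2$, add a point at infinity to $\mathcal E$. The resulting oriented surface is spin, and we give $M$ the induced spin structure. Its restriction to $\mathcal E$ extends over a disc, so it is the one induced from $\mathbb H^2$, and the frame lifts.

The second use was to show, in Step 2, that the deck group $\Gamma$ of $\mathbb H^2\to M$ is trivial. Differentiating $f=|\psi_1|^2>0$ twice gives $\nabla^2f=fg$. So $f$ lifts to a positive $\Gamma$-invariant linear function on the hyperboloid. In suitable coordinates this function is a multiple of $x_0$, or is $1/y_2$.

In the first case, $\Gamma$ fixes the minimum point and so is trivial. In the second, $\Gamma$ consists of translations in $y_1$. If it were nontrivial, $M$ would be a cylinder, and $f$ would tend to $0$ or to $\infty$ along $\mathcal E$. But $\|\sqrt f-\sqrt V\|_{L^2(A_t)}\to0$ by (8). The shells $A_t$ contain discs of fixed radius on which $V\to0$ (in the direction $\theta$), and others on which $V\to\infty$ (in the direction $-\theta$). This is a contradiction.
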